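\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\red}{red}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega^{SO}}
\newcommand{\tOm}{\widetilde{\Omega}^{SO}}
\newcommand{\tH}{\widetilde{H}}

\begin{document}

\title{Integral cobordism of simple branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
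Nagy proved that the cobordism class of a $k$-fold simple branched covering of $n$-manifolds is rationally equivalent to a list of bordism classes: that of the target, and those of the singular submanifolds with their normal bundles. We determine exactly which lists occur integrally, for all $n$ and $k$, with oriented or unoriented singular submanifolds. The answer is a system of conditions on characteristic numbers that extends the Riemann--Hurwitz parity condition to all dimensions. We give a closed formula for the index of the subgroup it defines. We also find which odd primes occur in the torsion of the cobordism groups, and count their $2$-primary cyclic summands.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-fold simple branched covering} is a smooth degree-$k$ map $f \colon \widetilde M \to M$ of closed oriented $n$-manifolds with singularities of the form $(z,v) \mapsto (z^j,v)$, $z \in \C$, and with at most one singular point in each fibre. We follow the precise definitions of Nagy \cite{nagy}, and write $\Cob^1(n,k)$ for the cobordism group of these maps ($k \geq 2$). The singular points with exponent $j$ form a submanifold $V_j \subset \widetilde M$ of codimension $2$. In the \emph{oriented case} the $V_j$ carry orientations and we put $\Gamma = SO_2$. In the \emph{unoriented case} they do not, and $\Gamma = O_2$.

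Let $\gamma$ be the universal plane bundle over $B\Gamma$, and let $\Omega^\gamma_*(B\Gamma)$ be the bordism group of maps $a \colon V \to B\Gamma$ with an orientation of $TV \oplus a^*\gamma$. If $a_j$ classifies the normal bundle of $V_j$, then $[f] \mapsto ([M],[a_2],\ldots,[a_k])$ defines a homomorphism
\[
G_n \colon \Cob^1(n,k) \to \Om_n \oplus \bigoplus_{j=2}^k \Omega^\gamma_{n-2}(B\Gamma) .
\]
The main theorem of \cite{nagy} says that $G_n \otimes \Q$ is an isomorphism. So every element of the right-hand side has some multiple that comes from a branched covering. We will find the image of $G_n$ itself.

Let $\mathbf a = ([a_2],\ldots,[a_k])$ be an arbitrary list, with $a_j \colon V_j \to B\Gamma$. Define $\mu^j \colon \Gamma \to \Gamma$ by $(Az)^j = \mu^j(A)z^j$ for $z \in \C$. For a characteristic class $\alpha$ of $\gamma$ and a stable characteristic class $P$ let
\[
\langle \alpha ; P \rangle_j = \bigl\langle a_j^*(\alpha) \cdot P(TV_j \oplus a_j^*\mu^j_*\gamma), [V_j] \bigr\rangle .
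\]
We write $y$, $w_i$ and $\bar w_i$ for the Euler, Stiefel--Whitney and dual Stiefel--Whitney classes of $\gamma$. Let $P$ be a Pontryagin monomial. In the unoriented case $y$ and $[V_j]$ have twisted coefficients, so $\langle y^{d-1};P\rangle_j$ is an integer for even $d$, and we define it to be $0$ for odd $d$.

We regard $c \in H^{2d}(BU)$ as a symmetric function of the Chern roots. Let $\Phi(\mathbf a) \in \tOm_n(BU) \otimes \Q$ be the element whose characteristic number corresponding to $c \cdot P$, for $d \geq 1$ and $\deg P = n-2d$, is
\[
\sum_{j=2}^k \frac{c(1,2,\ldots,j-1)}{j} \, \langle y^{d-1} ; P \rangle_j .
\]
For a prime $p$ let
\[
\kappa_p(j,d) =
\begin{cases}
\max \{ p^e : p^e \text{ divides } j, \ \varphi(p^e) \text{ divides } d \} & \text{if } (p-1)j \leq pd, \\
1 & \text{otherwise,}
\end{cases}
\]
where $\varphi$ is Euler's function. Put $\bar\kappa_2 = \kappa_2$ in the oriented case and $\bar\kappa_2 = \max(1,\kappa_2/2)$ in the unoriented case. Our results are the following.

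\begin{thm} \label{thm:image}
For all $n$ and $k$, and in both cases, $([M],\mathbf a)$ is in the image of $G_n$ if and only if the following hold.
\begin{itemize}
\item[(C1)] $\Phi(\mathbf a)$ lies in $\tOm_n(BU) \otimes \Z[\frac12]$.
\item[(C2)] For all $2 \leq j \leq k$, $d \geq 1$ and Pontryagin monomials $P$ of degree $n-2d$,
\[
\sum_{h=j}^k \binom{h-1}{j-1} \langle y^{d-1};P \rangle_h \equiv 0 \pmod{\bar\kappa_2(j,d)} .
\]
\item[(C3)] For all $i,a,b \geq 0$ and Stiefel--Whitney monomials $W$,
\[
\sum_{2 \mid j} \langle \bar w_i ; W \rangle_j = 0 \quad \text{and} \quad \sum_{4 \mid j} \bigl\langle w_2 (w_1^2+w_2)^a (w_1w_2)^b ; W \bigr\rangle_j = 0 \quad \text{in } \Z_2 .
\]
\end{itemize}
\end{thm}

Here $\Z_N$ means $\Z/N\Z$. By Wall \cite{wall}, $\Om_s \cong \Z^{r_s} \oplus \Z_2^{r'_s}$ for known numbers $r_s$ and $r'_s$. Let $\epsilon = 1$ if $k \geq 4$ and $\epsilon = 0$ otherwise, and define $l_i$ and $l'_i$ by this table:
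\[
\begin{array}{l|c|c}
 & \sum l_i t^i & \sum l'_i t^i \\[2pt] \hline
\text{oriented} & \rule{0pt}{19pt}\dfrac{t^2+\epsilon t^4}{1-t^2} & 0 \\[10pt]
\text{unoriented} & \dfrac{t^2}{1-t} + \dfrac{\epsilon t^4}{(1-t^2)(1-t^3)} & \dfrac{t^2}{1-t^2} + \dfrac{\epsilon t^6}{(1-t^3)(1-t^4)}
\end{array}
\]

\begin{thm} \label{thm:index}
The cokernel of $G_n$ has order
\[
\prod_{i=2}^n 2^{\,l'_i r_{n-i} + l_i r'_{n-i}} \cdot \prod_{1 \leq d \leq n/2} \ \prod_{j=2}^k \Bigl( \bar\kappa_2(j,d) \prod_{p>2} \kappa_p(j,d) \Bigr)^{r_{n-2d}} .
\]
In particular, the order does not depend on $k$ once $k \geq n$.
\end{thm}

For $n=2$ we recover the parity condition of \cite[Theorem 4.14]{nagy}. For $n=4$ and $k \geq 4$ the order is $24$ in the oriented case and $12$ in the unoriented case. In the oriented case, integers $z_2,\ldots,z_k$ are the self-intersection numbers of the surfaces $V_j$ of some covering exactly when
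\[
\sum_{2 \mid j} z_j \equiv 0 \ (\mathrm{mod}\ 2), \qquad \sum_{3 \mid j} z_j \equiv 0 \ (\mathrm{mod}\ 3), \qquad \sum_j \binom{j-1}{3} z_j \equiv 0 \ (\mathrm{mod}\ 4).
\]

It is announced in \cite{nagy} that there is no $p$-torsion for $p>k$. We obtain the sharp bound.

\begin{thm} \label{thm:torsion}
Let $p$ be an odd prime. In both cases $\Cob^1(*,k)$ contains $p$-torsion if and only if $p \leq k-2$.
\end{thm}

In Theorem \ref{thm:count} we compute the number of $2$-primary cyclic summands of $\Cob^1(n,k)$ for all $n$ and $k$.

\begin{rem}
We do not determine the isomorphism type of the finite group $\Ker G_n$ in general. The odd torsion in the bordism of $BS_{k-2}$ appears in these kernels as a direct summand (see Section \ref{sec:torsion}). A full answer would therefore include the odd-primary cobordism classification of unbranched coverings.
\end{rem}

The obstruction to realizing $\mathbf a$ is a combination of lens spaces, and their dihedral analogues, in the bordism of $BS_k$. We bound the group of obstructions from below with characteristic classes, and from above by proving relations among lens spaces. The two bounds agree. The relations that do not follow from conjugation in $S_k$ are Propositions \ref{prop:vanish}, \ref{prop:order} and \ref{prop:low}.

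\subsection*{Background}

Classifying spaces for branched coverings go back to Brand \cite{brand80}. From \cite{nagy} we take the classifying space for simple coverings, and the idea of using its exact sequence relative to $BS_k$, which is applied there rationally and for $n=2$. Samperton \cite{samperton} uses a similar sequence for $G$-coverings of surfaces. Characteristic numbers of branched coverings were studied by Hattori \cite{hattori} and Brand \cite{brand79}, and the possible values of $[\widetilde M]-k[M]$ by Stong \cite{stong}. Necessary conditions in the style of (C1) belong to this tradition. The main point of Theorem \ref{thm:image} is sufficiency.

The splitting of the homology of symmetric groups by transfers is due to Nakaoka \cite{nakaoka60} and Dold \cite{dold}, and its stable form to Kahn and Priddy \cite{kp}. The norm in Section \ref{sec:odd} is the stable version of Evens's norm. Bounds on orders coming from automorphisms of cyclic groups are familiar from the work of Eckmann and Mislin \cite{em} on Chern classes. Congruence \eqref{eq:cong} is a homological form of known congruences for the Chern classes of the regular representation, see Guillot and S\'egalat \cite{gs}.

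\section{Definitions}

\subsection{The classifying space}

\begin{defin}
Let $K_j < \Gamma$ be the group that preserves the set of $j^{\text{th}}$ roots of unity. It is the cyclic group $C_j$ in the oriented case, and dihedral of order $2j$ in the unoriented case. The sphere bundle of $\mu^j_*\gamma$ is $BK_j$. Let $T_j$ be the Thom space of $\mu^j_*\gamma$.

The space $B^1(k)$ is obtained from $BS_k$ by attaching, for each $2 \leq j \leq k$, the product of the disk bundle of $\mu^j_*\gamma$ with $BS_{k-j}$. The attaching map is induced by $K_j \times S_{k-j} \to S_j \times S_{k-j} < S_k$. Let $g \colon B^1(k) \to \bigvee_j T_j$ be the map that collapses $BS_k$ and forgets the factors $BS_{k-j}$.
\end{defin}

By \cite[Theorem 3.13]{nagy}, $\Cob^1(n,k) \cong \Om_n(B^1(k))$. Under the Pontryagin--Thom isomorphisms $\tOm_n(T_j) \cong \Omega^\gamma_{n-2}(B\Gamma)$, the map $g_*$ sends $[f]$ to $([a_2],\ldots,[a_k])$; see \cite[Lemma 4.4 and the proof of Theorem 4.5]{nagy}. Trivial coverings realize every $([M],0)$, so $\Image G_n = \Om_n \oplus \Image g_*$.

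For a homology theory $\mathcal H$ the pair $(B^1(k),BS_k)$ gives an exact sequence
\begin{equation} \label{eq:les}
\mathcal H_n(BS_k) \to \mathcal H_n(B^1(k)) \to \bigoplus_{j=2}^k \widetilde{\mathcal H}_n \bigl( T_j \wedge (BS_{k-j})_+ \bigr) \xrightarrow{\partial} \mathcal H_{n-1}(BS_k) .
\end{equation}
Its third term splits as $\bigoplus_j \widetilde{\mathcal H}_n(T_j) \oplus \bigoplus_j \widetilde{\mathcal H}_n(T_j \wedge BS_{k-j})$.

\begin{defin}
Let $\lambda$ be the restriction of $\partial$ to the first of these two summands, and let $\D$ be the image of the second. We write $\D_{SO}$ and $\D_O$ when the case matters.
\end{defin}

By exactness,
\begin{equation} \label{eq:image}
\Image g_* = \lambda^{-1}(\D) .
\end{equation}

\begin{lem} \label{lem:forget}
The maps $\partial$ commute with forgetting orientations, so $\D_{SO} \subseteq \D_O$. In integral homology $2\D_O \subseteq \D_{SO}$. In bordism localized at an odd prime, forgetting orientations is surjective on both summands, and $\D_O = \D_{SO}$.
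\end{lem}

\begin{proof}
The pair $(BSO_2,BC_j) \times BS_{k-j}$ is a double covering of its unoriented counterpart, compatibly with the attaching maps and the splitting. The transfer followed by the projection is multiplication by $2$ in homology. It is therefore a stable equivalence at odd primes.
\end{proof}

\subsection{Lens spaces and transfers}

The maps $BS_a \times BS_b \to BS_{a+b}$ make $\bigoplus_j H_*(BS_j)$ a graded commutative ring. We call $j$ the \emph{weight}. The point $BS_1$ gives an element $x$, and multiplication by $x$ is induced by $S_{j-1} < S_j$.

\begin{defin}
Let $L_{j,d} = S^{2d-1}/C_j \subset BC_j$, and let $\ell_{j,d} \in H_{2d-1}(BC_j)$ be its fundamental class. Let $\lambda_{j,d} \in H_{2d-1}(BS_j)$ be the image of $\ell_{j,d}$.
\end{defin}

Thus $\lambda$ sends the class of $\C P^{d-1}$ in $\tH_{2d}(T_j)$ to $x^{k-j}\lambda_{j,d}$. The restriction of $y$ to $BC_j$ is again denoted by $y$.

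\begin{defin}
Let $X_j = BS_j/BS_{j-1}$ and $X_0 = S^0$. Let $\theta_j \colon (BC_j)_+ \to X_j$ be the obvious map. Let $\sigma_j \colon (BS_k)_+ \to X_j$ be the stable map given by the transfer to $B(S_j \times S_{k-j})$ followed by the projection.
\end{defin}

\begin{lem} \label{lem:split}
(a) The map $\sigma = (\sigma_j) \colon \mathcal H_*(BS_k) \to \bigoplus_{j=0}^k \widetilde{\mathcal H}_*(X_j)$ is an isomorphism. In mod $2$ homology it is multiplicative, where $\bigoplus_j \tH_*(X_j;\Z_2)$ is regarded as the quotient of the above ring by $x$.

(b) For $j,h \geq 2$ the restriction of $\sigma_j$ to $BC_h$ is $\theta_j \circ \tau_{h,j}$ for a stable map $\tau_{h,j} \colon (BC_h)_+ \to (BC_j)_+$, and $\tau_{h,j}(\ell_{h,d}) = \binom{h-1}{j-1}\ell_{j,d}$.
\end{lem}

\begin{proof}
The restriction of $\sigma_j$ to a subgroup $K < S_k$ is a sum over the $K$-orbits of $j$-element subsets $A$. The term of $A$ is the transfer to the stabilizer $K_A$, followed by the map to $X_j$ given by the action on $A$. It vanishes if $K_A$ fixes a point of $A$.

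Taking $K = S_{k-1}$ shows that the maps $\sigma_j$ are compatible as $k$ varies. Since $\sigma_k$ is the quotient map, $\sigma$ is an isomorphism by induction and the five lemma. Taking $K = S_a \times S_b$ gives multiplicativity.

For $K = C_h$ only subsets of the free orbit contribute. Then $K_A$ is a cyclic group acting freely on $A$, so its action is the restriction of that of $C_j$. This defines $\tau_{h,j}$. The term of $A$ sends $\ell_{h,d}$ to $(j/|K_A|)\ell_{j,d}$. These coefficients add up to $\frac jh \binom hj = \binom{h-1}{j-1}$.
\end{proof}

\section{The attaching maps}

\subsection{Odd primes} \label{sec:odd}

In this subsection all spectra and bordism groups are localized at an odd prime $p$, and $q = 2p-2$. Until Theorem \ref{thm:odd} we consider the oriented case.

\begin{prop} \label{prop:vanish}
If $j = pm$, then $\theta_j$ factors stably through a $(qm-2)$-connected spectrum. In particular $\theta_j$ annihilates the bordism class of $L_{j,d}$ when $pd < (p-1)j$.
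\end{prop}

\begin{proof}
Disjoint union of finite sets makes $\bigvee_j \Sigma^\infty (BS_j)_+$ an $E_\infty$ ring spectrum. For a cyclic $p$-group $C$ let $U_j(C)$ be the group of stable maps $BC_+ \to (BS_j)_+$. Then $U(C) = \bigoplus_j U_j(C)$ is a commutative ring. A $C$-set $A$ defines an element $[A] \in U_{|A|}(C)$, and a point defines $x$.

Say that $u$ has \emph{filtration} $\geq s$ if it vanishes on the $(s-1)$-skeleton. Equivalently, it factors through an $(s-1)$-connected spectrum. Filtrations add under products and are preserved by transfers. The $(p-1)^{\text{th}}$ roots of unity $\zeta$ in the $p$-adic integers act on $C$ by power maps. Call $u$ \emph{invariant} if they all fix it. Every $[A]$ is invariant. We claim:
\begin{itemize}
\item[($*$)] If $m \geq 1$ and $u$ is invariant of filtration $> q(m-1)$, then $u$ has filtration $\geq qm-1$.
\end{itemize}
Indeed, the $s^{\text{th}}$ quotient of the filtration is naturally a subquotient of $H^s(BC;\pi)$ for a $\Z_{(p)}$-module $\pi$. For $s>0$, $\zeta$ acts on this group by $\zeta^{\lceil s/2 \rceil}$. If $q(m-1) < s < qm-1$, then $p-1$ does not divide $\lceil s/2 \rceil$, so there are no nonzero invariants.

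Call $v \in U_{pm}(C)$, $m \geq 0$, \emph{deep} if it is invariant and has filtration $\geq qm-1$. Transfers of deep elements are deep. By ($*$) so are their products, because $q>2$. Hence the elements $x^iv$ with $v$ deep span a subring $E(C) \subseteq U(C)$, and transfers respect these subrings.

Let $C' < C$ have index $p$. The norm $\Nm \colon U_j(C') \to U_{pj}(C)$ is the $p^{\text{th}}$ extended power operation followed by restriction along $C \to C' \wr S_p$. It commutes with automorphisms of $C$, and sends $[A]$ to the class of the induced $C$-set. By the product and sum formulas for power operations \cite[Chapter VIII]{bmms}, it is multiplicative and
\[
\Nm(u+v) = \Nm(u) + \Nm(v) + \tr_{C'}^C \Bigl( \sum_{i=1}^{p-1} \frac1p \binom pi u^iv^{p-i} \Bigr) .
\]
No conjugates appear here, since $C$ is abelian.

We show that $\Nm$ maps homogeneous elements of $E(C')$ into $E(C)$. By these formulas it suffices to consider $x$ and deep elements. The element $\Nm(x)-x^p = [C/C']-x^p$ is invariant and vanishes on the base point, so it is deep by ($*$). Let $v \in U_{pm}(C')$ be deep. If $m=0$, then $\Nm(v)$ is deep because it is invariant. Let $m \geq 1$. The extended power of an $(s-1)$-connected spectrum is $(ps-1)$-connected, so $\Nm(v)$ has filtration at least
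\[
p(qm-1) > q(pm-1) ,
\]
where we used $p<q$. So $\Nm(v)$ is deep by ($*$).

The regular $C$-set is an iterated norm of $x$, hence $[C] \in E(C)$. Let $C$ be the Sylow $p$-subgroup of $C_j$. Then $[C_j] = [C]^{j/|C|}$ is a deep element plus a multiple of $x$, and the projection to $X_j$ kills multiples of $x$. Finally, $BC \to BC_j$ is a $p$-local stable equivalence.
\end{proof}

\begin{defin}
Let $o_p = \prod_{j=2}^k \prod_{1 \leq d \leq n/2} \kappa_p(j,d)^{r_{n-2d}}$.
\end{defin}

\begin{prop} \label{prop:upper}
The image of $\lambda$ in $\Om_{n-1}(BS_k)$ has order at most $o_p$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:split} this image embeds in $\bigoplus_j \theta_j \bigl( \tOm_{n-1}(BC_j) \bigr)$. Only $j$ divisible by $p$ contribute. The Atiyah--Hirzebruch spectral sequence for $\tOm_*(BC_j)$ is concentrated in odd total degree, so it collapses. Let $F_d$ be the submodule generated by $L_{j,1},\ldots,L_{j,d}$. The $F_d$ form the skeleton filtration, and $F_d/F_{d-1} = H_{2d-1}(BC_j) \otimes \Om_*$.

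It suffices to show that $\kappa_p(j,d)$ annihilates $\theta_j(F_d)/\theta_j(F_{d-1})$. For $pd < (p-1)j$ this is Proposition \ref{prop:vanish}. Otherwise choose a primitive root $v$ modulo $p^2$ that is prime to $j$. The $v^{\text{th}}$ power map of $C_j$ is a conjugation in $S_j$, and it acts on $F_d/F_{d-1}$ by $v^d$. So the quotient is annihilated by $\gcd(j,v^d-1)$, whose $p$-part is $\kappa_p(j,d)$.
\end{proof}

Let $\bar\Phi$ be the reduction of $\Phi$ with values in $\tOm_n(BU) \otimes \Q/\Z_{(p)}$. Let $\rho_j \colon BSO_2 \to BU$ classify the sum of tensor powers $1 \oplus \gamma \oplus \cdots \oplus \gamma^{j-1}$.

\begin{lem} \label{lem:nec}
The map $\bar\Phi$ vanishes on $\Image g_*$.
\end{lem}

\begin{proof}
Over $BC_j$ the bundle $\rho_j$ is that of the regular representation. So the complex permutation bundle of $BS_k$ extends over the $j^{\text{th}}$ attached piece, as the sum of $\rho_j$ and the permutation bundle of $BS_{k-j}$. This gives $\rho \colon B^1(k) \to BU$. It is enough to show that $\Phi \circ g_* = \rho_*$ on $\tOm_n(B^1(k)) \otimes \Q$.

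By \eqref{eq:les} this vector space is spanned by reduced classes of maps $u \colon Y \to BSO_2$ into the zero-sections of the attached pieces. For the $j^{\text{th}}$ piece, $g_*[u]$ is represented by a submanifold $V \subset Y$ dual to $ju^*y$, with normal bundle $u^*\gamma^j$. Hence $\langle y^{d-1};P\rangle_j = j \langle u^*y^d \cdot P(TY),[Y] \rangle$. Since $\rho_j^*c = c(1,\ldots,j-1)y^d$, the two sides have the same characteristic numbers.
\end{proof}

\begin{prop} \label{prop:lower}
The image of $\bar\Phi$ has order at least $o_p$.
\end{prop}

\begin{proof}
The skeleta of $BU$ filter the target, with quotients $H_{2d}(BU) \otimes \Om_{n-2d} \otimes \Q/\Z_{(p)}$. If $Y$ has dimension $n-2d$, then the element $\C P^{d-1} \times Y$ of the $j^{\text{th}}$ summand is mapped into filtration $2d$, with leading term $\frac1j \rho_{j*}[\C P^d] \otimes [Y]$. So it suffices to show that the classes $\frac1j\rho_{j*}[\C P^d]$, $j \leq k$, generate a subgroup of $H_{2d}(BU) \otimes \Q/\Z_{(p)}$ of order at least $\prod_j \kappa_p(j,d)$. We may assume that $d = i(p-1)$, as otherwise this product is $1$.

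Write $H_*(BU) = \Z[b_1,b_2,\ldots]$ with $b_s = [\C P^s]$, and $b(t) = 1+\sum b_st^s$. Then $\rho_{j*}[\C P^d]$ is the coefficient of $t^d$ in $\rho_j(t) = \prod_{l=0}^{j-1} b(lt)$. The series
\[
B(t) = \prod_{\zeta^{p-1}=1} b(\zeta t) = 1 + \sum_{s \geq 1} B_s t^{s(p-1)}
\]
has integral coefficients, and $B_s \equiv (p-1)b_{s(p-1)}$ modulo decomposables. So the $B_s$ are part of a system of polynomial generators over $\Z_{(p)}$. If $p^a$ divides $j$ and $a \geq 1$, then
\begin{equation} \label{eq:cong}
\rho_j(t) \equiv B(t)^{j/p} \pmod{p^a} .
\end{equation}
It is enough to check this for $j = p^a$, and it is clear for $a=1$. For $a \geq 2$ we have $b((l+sp^{a-1})t) \equiv b(lt) + sp^{a-1}tb'(lt)$ modulo $p^a$. The product of these over $0 \leq s < p$ is congruent to $b(lt)^p$, since $p$ divides $\binom p2$. So $\rho_{p^a} \equiv \rho_{p^{a-1}}^p$ modulo $p^a$, and \eqref{eq:cong} follows by induction.

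Our subgroup therefore contains the coefficients of $t^d$ in $B^m/pm$ for $pm \leq k$. By the unitriangular relations
\[
\frac{B^m-1}{pm} = \sum_{l=1}^m \binom{m-1}{l-1} \frac{(B-1)^l}{pl}
\]
it contains the coefficients $\xi_m$ of $t^d$ in $(B-1)^m/pm$. Different $\xi_m$ involve different monomials in the $B_s$, so they generate a direct sum.

If $m>i$, then $\kappa_p(pm,d)=1$. Let $m \leq i$ and let $v$ be the $p$-part of $\gcd(m,i)$, so that $\kappa_p(pm,d) = pv$. If $m=i$, then $\xi_m = B_1^m/pm$ has order $pv$. If $m<i$, then the coefficient of $B_1^{m-v}B_{1+(i-m)/v}^v$ in $\xi_m$ is $\frac1{pm}\binom mv = \frac1{pv}\binom{m-1}{v-1}$. The last binomial coefficient is prime to $p$ by Lucas's theorem, so $\xi_m$ has order at least $pv$.
\end{proof}

\begin{thm} \label{thm:odd}
In both cases, at an odd prime $p$ we have $\Image g_* = \Ker \bar\Phi$, and this subgroup has index $o_p$.
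\end{thm}

\begin{proof}
In the oriented case \eqref{eq:image} and Lemma \ref{lem:nec} give $\Ker\lambda \subseteq \Image g_* \subseteq \Ker\bar\Phi$. The first group has index at most $o_p$ and the last at least $o_p$, so all three coincide.

By Lemma \ref{lem:forget} and \eqref{eq:image}, forgetting orientations is surjective and induces an isomorphism on $\Coker g_*$. If $4 \mid n$, then only even $d$ occur in the definition of $\Phi$, so $\Phi$ is preserved too. If $4 \nmid n$, then $o_p=1$, and $\Phi=0$ in the unoriented case.
\end{proof}

\subsection{Homology modulo $2$}

Let $R = \bigoplus_j H_*(BS_j;\Z_2)$, let $R^+$ be its ideal of elements of positive degree, and let $\beta$ be the Bockstein. We use two classical facts.
\begin{itemize}
\item[(F1)] (\cite{nakaoka61}, \cite[Chapter I]{clm}) The ring $R$ is polynomial on the classes $Q_{i_1} \cdots Q_{i_s}x$, where $s \geq 0$ and $1 \leq i_1 \leq \cdots \leq i_s$. Such a class has weight $2^s$ and degree $i_1+2i_2+\cdots+2^{s-1}i_s$. If $z$ has odd degree, then $\beta Q_1z = z^2$.
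\item[(F2)] (\cite[Chapter VI]{am}) Let $O_1 \times O_1$ act regularly on four points. Write its cohomology as $\Z_2[s,t]$, with $GL_2(\Z_2)$-invariants $\Z_2[D_2,D_3]$, where $D_2 = s^2+st+t^2$ and $D_3 = st(s+t)$. The kernel of $H^*(BS_4;\Z_2) \to H^*(B(S_2 \times S_2);\Z_2)$ restricts isomorphically onto $D_3\,\Z_2[D_2,D_3]$.
\end{itemize}
We embed $H^*(BO_2;\Z_2)$ in $\Z_2[s,t]$ by $w_1 = s+t$ and $w_2 = st$. Then $D_2 = w_1^2+w_2$, $D_3 = w_1w_2$ and $\bar w_{i-1} = (s^i+t^i)/(s+t)$. Restriction to $BSO_2$ amounts to setting $s=t$ and $y = t^2$.

\begin{defin}
An action of a finite group $K$ on a finite set gives a map $H_*(BK;\Z_2) \to R$. Its \emph{series} is the corresponding element of the completed tensor product of $R$ and $H^*(BK;\Z_2)$. Let
\[
e(t) = \sum_{i \geq 0} e_it^i \quad \text{and} \quad F = \sum_{a,b \geq 0} f_{a,b} D_2^aD_3^b
\]
be the series of the regular actions of $C_2$ and $O_1 \times O_1$. In the same way, let $\Lambda_j$ be the series of the boundary map $H_{*-2}(B\Gamma;\Z_2) \cong \tH_*(T_j;\Z_2) \to H_{*-1}(BS_j;\Z_2)$.
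\end{defin}

The series of a disjoint union is the product of the series. We have $e_0 = x^2$, and setting $s=t$ gives $f_{a,0} = e_a^2$. By (F1) and (F2) we may use the $e_i$ with $i \geq 1$ and the $f_{a,b}$ with $b \geq 1$ as the polynomial generators of weights $2$ and $4$. Since $Sq^1t = t^2$, $Sq^1D_2 = D_3$ and $Sq^1D_3 = 0$, for $i,b \geq 1$ we get
\begin{equation} \label{eq:beta}
\beta e_i = (i-1)e_{i-1}, \qquad \beta f_{a,b} = (a+1)f_{a+1,b-1} .
\end{equation}

\begin{lem} \label{lem:series}
If $j$ is odd, then $\Lambda_j = 0$. Moreover $\Lambda_{4r+2} = F^r\Lambda_2$ and $\Lambda_{4r+4} = F^r\Lambda_4$, where
\[
\Lambda_2 = \frac{e(s)+e(t)}{s+t}, \qquad \Lambda_4 = \frac{F+e(s)e(t)}{s+t} .
\]
In the oriented case we set $s=t$ after dividing, and $F$ becomes $e(t)^2$.
\end{lem}

\begin{proof}
By naturality it suffices to treat the unoriented case. The series $\Lambda_j$ is obtained from the series of the action of $K_j$ by integration along the circle bundle $BK_j \to BO_2$. For odd $j$ this bundle has mod $2$ Euler class $w_2$, which is not a zero divisor, so integration is zero.

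For even $j$, pull the bundle back to $B(O_1 \times O_1)$. It then has two sections $\pm1$, whose normal line bundles have class $s+t$. Every class $\alpha$ on the total space satisfies $\alpha|_{1} + \alpha|_{-1} = (s+t)\int\alpha$. This is checked on $1$ and on the class dual to one section, which form a basis over $\Z_2[s,t]$.

Over the two sections the coverings are given by the actions of $O_1 \times O_1$ on $\{z^j=1\}$ and $\{z^j=-1\}$. The action on the circle is free except on $\{\pm1\}$ and $\{\pm i\}$, whose series are $e(s)$ and $e(t)$. So the two series are $F^re(s)$ and $F^re(t)$ if $j=4r+2$, and $F^re(s)e(t)$ and $F^{r+1}$ if $j=4r+4$.
\end{proof}

\begin{defin}
Let $I \subset R$ be the ideal generated by the coefficients of $\Lambda_2$ and $\Lambda_4$. In the unoriented case we also call it $I_O$.
\end{defin}

\begin{thm} \label{thm:mod2}
Consider \eqref{eq:les} in mod $2$ homology.

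(a) The image of $\partial$ is the weight $k$ part of $I$. The ideal $I$ is generated by part of a system of polynomial generators of $R$. In the unoriented case these are the $e_i$ and $f_{a,b}$ with $i,b \geq 1$. In the oriented case they are the $e_{2d-1}$ with $d \geq 1$ and the reductions of the $\lambda_{4,d}$ with $d \geq 2$.

(b) A list $z = (z_j)$, $z_j \in H_*(B\Gamma;\Z_2)$, lies in $\Image g_*$ if and only if
\begin{equation} \label{eq:sw}
\sum_{2 \mid j} \langle \bar w_i, z_j \rangle = 0 \quad \text{and} \quad \sum_{4 \mid j} \langle w_2D_2^aD_3^b, z_j \rangle = 0 \quad \text{for all } i,a,b \geq 0.
\end{equation}

(c) The map $\lambda$ embeds $\Coker g_*$ in $R^+/(R^+)^2$, lowering degrees by $1$. Omitting powers of $x$, a basis of the image consists of the $e_i$ and $f_{a,b}$ with $i,b \geq 1$ in the unoriented case, and of the $e_{2d-1}$ and $f_{a,1}$ in the oriented case. The $f_{a,b}$ occur only if $k \geq 4$. So $\Coker g_*$ has dimension $l_i$ in degree $i$.
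\end{thm}

\begin{proof}
By the K\"unneth formula and Lemma \ref{lem:series}, $\Image\partial$ and $\D$ are the weight $k$ parts of $I$ and $IR^+$. We have $\Lambda_2 = \sum_{i \geq 1} e_i\bar w_{i-1}$, and modulo $(R^+)^2$
\[
\Lambda_4 \equiv x^2\Lambda_2 + \sum_{a,b \geq 0} f_{a,b+1} w_2D_2^aD_3^b, \qquad \Lambda_{j+4} \equiv x^4\Lambda_j .
\]
In weight $4$, $(R^+)^2$ is spanned by products of the $e_i$ with $i \geq 1$. This gives (a) in the unoriented case. In the oriented case the coefficients of $\Lambda_2$ are the $e_{2d-1}$. Those of $\Lambda_4$ are $x^2e_1$ and, for $d \geq 2$, elements congruent to $f_{d-2,1}+x^2e_{2d-1}$. This proves (a).

By (a), $IR^+ = I \cap (R^+)^2$. So by \eqref{eq:image}, $z \in \Image g_*$ if and only if $\lambda(z) \in (R^+)^2$. Now (b) and (c) can be read off from the displayed congruences.
\end{proof}

\subsection{Integral homology at the prime $2$}

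In this subsection integral homology is localized at $2$. We write $\delta$ for the Bockstein from mod $2$ to integral homology, and $\red$ for reduction of coefficients.

\begin{prop} \label{prop:order}
If $j$ is even, then $\gcd(j/2,d)\,\lambda_{j,d} \in \delta(I_O)$. In particular $\gcd(j,2d)\,\lambda_{j,d} = 0$.
\end{prop}

\begin{proof}
The class $(j/2)\ell_{j,d}$ is the image of $\ell_{2,d}$. So $(j/2)\lambda_{j,d}$ is obtained by applying $\delta$ to the coefficient of $t^{2d}$ in $e(t)^{j/2}$, and lies in $\delta(I_O)$. It remains to show that $d\lambda_{j,d} \in \delta(I_O)$ when $j = Nm$, with $m$ odd and $N \geq 4$ a power of $2$.

Let $\iota$ denote the maps induced by the inclusions $\Z_2 \to \Z_4 \to \Z_8 \to \cdots$. Put
\[
J_N = \iota(I_O) + \red\delta(I_O) \subset \bigoplus_h H_*(BS_h;\Z_N) .
\]
Let $\delta_N$ be the integral Bockstein for $\Z_N$. For a mod $2$ class $w$ and a mod $N$ class $\pi$, computing with integral chains gives
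\[
\iota(w)\,\pi = \iota(w \red\pi), \qquad (\red\delta w)\,\pi = \red\delta(w\red\pi) + \iota(w \red\delta_N\pi) .
\]
So $J_N$ is an ideal. Also $\iota(J_N) \subseteq J_{2N}$ and $\delta_N(J_N) = \delta(I_O)$.

The $\Z_N$-module $H^*(BC_N;\Z_N)$ is free on the classes $y^d$ and $\varepsilon y^d$, where $\deg\varepsilon=1$. So actions of $C_N$ have multiplicative series with $\Z_N$ coefficients as well. Write the series of the regular action as $\pi_N(y) + \varepsilon\psi(y)$, with $\pi_N = \sum \pi_{N,d}y^d$. By graded commutativity $\varepsilon^2$ is a multiple of $(N/2)y$ and $2\psi^2=0$, so $(\varepsilon\psi)^2=0$. Hence the even part of the series of $r$ free orbits is $\pi_N^r$.

We claim that $d\pi_{N,d} \in J_N$ for all $d$.

First let $d$ be odd. The class $\pi_{N,d}$ comes from $H_{2d}(BK;\Z_N)$, where $K$ is the dihedral group of order $2N$. The integral homology of $K$ has exponent $2$ in positive degrees not congruent to $3$ modulo $4$ \cite{handel}. So every element of $H_{2d}(BK;\Z_N)$ has the form $\iota(w)+\red\delta(w')$. It is thus enough to see that $\tH_*(BK;\Z_2)$ maps into $I_O$. The subgroup $O_1 \times O_1 < K$ surjects onto $H_*(BO_2;\Z_2)$. Therefore $H_*(BK;\Z_2)$ is spanned by classes from this subgroup and boundaries of classes from $T_N$. The corresponding series are $F^{N/4-1}e(s)e(t)$ and $\Lambda_N$, and their coefficients of positive degree lie in $I_O$.

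Now let $d>0$ be even. We have $2\pi_{N,d} = \iota(\bar\pi)$, where $\bar\pi$ is the reduction of $\pi_{N,d}$ modulo $N/2$. We compute $\bar\pi$ by restricting to $C_{N/2}$, which has two free orbits. If $N=4$, then $\bar\pi = e_d^2 \in I_O$. If $N \geq 8$, then $\bar\pi$ is the coefficient of $y^d$ in $\pi_{N/2}^2$, and
\[
\frac d2\,\bar\pi = \sum_{i=0}^d i\,\pi_{N/2,i}\,\pi_{N/2,d-i} \in J_{N/2}
\]
by induction on $N$. This proves the claim.

By the Leibniz rule for $y\frac{d}{dy}$, the coefficient $\pi$ of $y^d$ in $\pi_N^m$ also satisfies $d\pi \in J_N$. Up to sign, $\delta_N\pi$ is the image of $\ell_{N,d}$ in $BS_j$, which is $m\lambda_{j,d}$. Since $m$ is odd, $d\lambda_{j,d} \in \delta(I_O)$.
\end{proof}

\begin{prop} \label{prop:low}
Let $j$ be even and $j>2d$. Then
\[
u = \sum_{h=2}^j (-1)^{j-h}\binom{j-1}{h-1} x^{j-h}\lambda_{h,d}
\]
lies in $\lambda_{2,1} \cdot \tH_*(BS_{j-2})$. Hence $x^{k-j}u \in \D_{SO}$ for $k \geq j$.
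\end{prop}

\begin{proof}
We first show that $\tH_i(X_j)$ has exponent $2$ for $i<j-1$. By (F1), $R/(x) = Z \otimes Z'$, where $Z$ is generated by the classes $z_s = Q_1^sx$ ($s \geq 1$) of weight $2^s$ and degree $2^s-1$, and $Z'$ by the other generators. In $Z'$ the degree is at least the weight. We have $\beta z_1=0$ and $\beta z_{s+1} = z_s^2$. So the complex $Z$ is the tensor product of the span of $1,z_1$ with the Koszul complexes $\Z_2[z_s^2] \otimes \langle 1,z_{s+1} \rangle$, and its homology is spanned by $1$ and $z_1$. Filtering $Z \otimes Z'$ by the degree in $Z'$, we see that its $\beta$-homology in weight $j$ vanishes below degree $j-1$. This proves the assertion.

Call a class of weight $h$ \emph{pure} if it is annihilated by $\sigma_i$ for all $i<h$. By Lemma \ref{lem:split}(a), products of pure mod $2$ classes are pure. By the same lemma and the previous paragraph, a pure integral class of weight $j$ and degree $2d-1<j-1$ is determined by its mod $2$ reduction. Purity is preserved by $\delta$ and $\red$.

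The sum defining $u$ is pure for all values of $j$ and $d$, by Lemma \ref{lem:split}(b) and binomial inversion. Taking $j=4$ shows that the coefficients of the oriented series $\Lambda_4+x^2\Lambda_2$ are pure. So are the $e_i$ with $i \geq 1$.

By Lemma \ref{lem:series} and Lucas's theorem, $\red u$ is the coefficient of $t^{2d-2}$ in
\[
\Bigl( \sum_{i \geq 1} e_i^2t^{2i} \Bigr)^r \Lambda, \qquad \Lambda =
\begin{cases}
\Lambda_2 & \text{if } j=4r+2, \\
\Lambda_4+x^2\Lambda_2 & \text{if } j=4r+4.
\end{cases}
\]
For nonzero coefficients of $\Lambda$ the degree is at least the weight minus $1$. For $e_i^2$ with $i \geq 2$ the degree is at least the weight. Since $2d-1<j-1$, every term of $\red u$ contains $e_1^2$. So $\red u = e_1^2w$ with $w$ pure.

Now $\beta\red u=0$ and $R$ is a domain, so $\beta w=0$. Therefore $\red u = \beta(e_1e_2w)$. Thus $u$ and $\delta(e_1e_2w)$ are pure classes with the same reduction, and $u = \delta(e_1e_2w) = \lambda_{2,1}\,\delta(e_2w)$.
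\end{proof}

For a finite group $K$ and $d>0$ we identify $H^{2d}(BK;\Z)$ with the group of homomorphisms $H_{2d-1}(BK;\Z) \to \Q/\Z$. With a suitable sign convention, $y^d(\ell_{h,d}) = 1/h$.

\begin{prop} \label{prop:detect}
Let $j \leq \min(k,2d)$ be even, and let $\kappa = \kappa_2(j,d)$. There is a class $c \in H^{2d}(BS_k;\Z)$ that vanishes on $\D_{SO}$, and an odd integer $v$, such that
\[
c(x^{k-h}\lambda_{h,d}) = \frac v\kappa \binom{h-1}{j-1} \quad \text{for all } 2 \leq h \leq k .
\]
\end{prop}

\begin{proof}
For even $i>0$ let $\eta_i \in H^i(BS_i)$ be the transfer of the top Chern class of the representation of $C_2 \wr S_{i/2}$ on $\C^{i/2}$ by signed permutations. Let $\eta_0=1$.

A subgroup of $C_2 \wr S_{i/2}$ that fixes one of the $i$ points has a fixed vector. So $\eta_i$ vanishes on $S_{i-1}$, by the double coset formula. Next restrict $\eta_i$ to a freely acting $C_2$. The cosets correspond to partitions into pairs, and only invariant partitions contribute. If the involution interchanges two pairs, then it has a fixed vector. So only the partition into orbits contributes, and it gives $y^{i/2}$. Hence $\eta_i$ restricts to $v_iy^{i/2}$ on $C_i$, with $v_i$ odd. The same formula then holds on every cyclic group acting freely on $i$ points.

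The number $\kappa$ is the $2$-part of $\gcd(j,2d)$. Let $r = 1+(2d-j)/\kappa$ and
\[
c = \tr_{S_\kappa \times S_{j-\kappa} \times S_{k-j}}^{S_k} \bigl( \eta_\kappa^r \times \eta_{j-\kappa} \times 1 \bigr) .
\]
Its restriction to $C_h$ is a sum over the orbits of pairs of disjoint subsets of sizes $\kappa$ and $j-\kappa$. Only subsets of the free orbit contribute. An orbit with stabilizer $H$ contributes $\tr_H^{C_h}(v'y^d) = [C_h:H]\,v'y^d$, where $v' = v_\kappa^rv_{j-\kappa}$ is odd (with $v_0=1$). So
\[
c(x^{k-h}\lambda_{h,d}) = \frac{v'}h \binom hj \binom j\kappa = \frac{v'}\kappa \binom{j-1}{\kappa-1}\binom{h-1}{j-1} ,
\]
and $\binom{j-1}{\kappa-1}$ is odd by Lucas's theorem.

It remains to consider $\D_{SO}$. By the double coset formula, the restriction of $c$ to $C_h \times S_{k-h}$ is a sum of transfers, from subgroups $H$, of products $\alpha$ of Chern classes of irreducible representations. The group $C_hH$ has the form $C_h \times K$ with $K < S_{k-h}$. The central subgroup $H \cap SO_2$ acts by scalars in an irreducible representation of $H$, so the representation extends to $SO_2 \cdot H = SO_2 \times K$. Hence $\alpha$ extends to $SO_2 \times K$, and its transfer to $C_h \times K$ is the restriction of a multiple of this extension. Transferring further, we find that the restriction of $c$ extends to $BSO_2 \times BS_{k-h}$.

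The extension is a multiple of $y^d$ plus a torsion class, and a torsion class comes from $\Q/\Z$-cohomology. The boundary of an element of $\tH_{2d}(T_h \wedge BS_{k-h})$ maps to zero both in $BC_h$ and in $BSO_2 \times BS_{k-h}$. So both terms vanish on it.
\end{proof}

We identify $\tH_i(T_j)$ with $H_{i-2}(B\Gamma;\Z_w)$, where $\Z_w$ is the orientation system of $\gamma$. In the oriented case this group is generated by $\C P^{d-1}$ for $i=2d$, and is zero for odd $i$. In the unoriented case the transfer to $BSO_2$ shows that its torsion has exponent $2$, and that its rank is $1$ for $4 \mid i$ and $0$ otherwise. For $i=2d$ divisible by $4$, the class of $\C P^{d-1}$ generates it modulo torsion, because $y^{d-1}$ takes the value $1$ on it.

\begin{thm} \label{thm:two}
A list $z = (z_j) \in \bigoplus_j \tH_i(T_j)$ lies in $\Image g_*$ if and only if its reduction satisfies \eqref{eq:sw} and, when $i=2d$,
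\begin{equation} \label{eq:two}
\sum_{h=j}^k \binom{h-1}{j-1} \langle y^{d-1},z_h \rangle \equiv 0 \pmod{\bar\kappa_2(j,d)} \quad \text{for all } 2 \leq j \leq k .
\end{equation}
The cokernel of $g_*$ in degree $i$ has order $2^{l'_i}\prod_j \bar\kappa_2(j,i/2)$, where the product is omitted for odd $i$.
\end{thm}

In the unoriented case \eqref{eq:two} is empty for odd $d$, since the moduli are $1$.

\begin{proof}
Condition \eqref{eq:sw} is necessary by Theorem \ref{thm:mod2}. The system \eqref{eq:two} is unitriangular, so it defines a subgroup of index $\prod_j\bar\kappa_2(j,d)$. By \eqref{eq:image} the cokernel $\mathcal C_i$ is the image of $\lambda$ modulo $\D$.

Consider the oriented case, with $i=2d$. The congruences \eqref{eq:two} are necessary by Proposition \ref{prop:detect}. The group $\mathcal C_i$ is generated by the elements $u_j = x^{k-j}\lambda_{j,d}$, and $\kappa_2(j,d)u_j$ is a combination of the $u_h$ with $h<j$. This is trivial for odd $j$, and for even $j$ it follows from Proposition \ref{prop:order} if $j \leq 2d$ and from Proposition \ref{prop:low} if $j>2d$. So $|\mathcal C_i| \leq \prod_j\kappa_2(j,d)$, and \eqref{eq:two} is also sufficient.

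Now consider the unoriented case. Let $\bar{\mathcal C}_*$ be the mod $2$ cokernel. There are induced maps $\delta \colon \bar{\mathcal C}_{i+1} \to \mathcal C_i$ and $\red \colon \mathcal C_i \to \bar{\mathcal C}_i$. The subgroup $\mathcal T = \delta(\bar{\mathcal C}_{i+1})$ is the image of the torsion of $\bigoplus_j\tH_i(T_j)$.

By \eqref{eq:beta} and Theorem \ref{thm:mod2}(c), the image of $\beta$ on $\bar{\mathcal C}_*$ has as a basis the $e_m$ with $m$ odd and, if $k \geq 4$, the $f_{a,b}$ with $a$ odd and $b \geq 1$. So it has dimension $l'_i$ in degree $i$. The kernel of $\beta$ is spanned by this image and the $f_{a,1}$. The latter come from the oriented case, so they are reductions of integral classes. Hence $\delta$ vanishes on $\Ker\beta$. It follows that $\red$ is injective on $\mathcal T$, and $|\mathcal T| = 2^{l'_i}$.

If $4 \nmid i$, then $\mathcal C_i = \mathcal T$ and we are done. Let $i=2d$ with $d$ even. Then $\mathcal C_i/\mathcal T$ is generated by the $u_j$. By Theorem \ref{thm:mod2}(a), the weight $k$ part of $\delta(I_O)$ maps into $\mathcal T$ modulo $\D_O$. So Propositions \ref{prop:order} and \ref{prop:low} give $|\mathcal C_i/\mathcal T| \leq \prod_j\bar\kappa_2(j,d)$, as before.

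If $c$ is as in Proposition \ref{prop:detect}, then $2c$ vanishes on $\D_O$ by Lemma \ref{lem:forget}, and $2c \circ \lambda$ vanishes on torsion. Hence the left-hand sides of \eqref{eq:two} define a surjection $\mathcal C_i/\mathcal T \to \bigoplus_j \Z_{\bar\kappa_2(j,d)}$. By the upper bound it is an isomorphism. So \eqref{eq:two} says that the class of $z$ lies in $\mathcal T$, and then \eqref{eq:sw} says that it is zero.
\end{proof}

\section{Applications}

We now deduce the results stated in the Introduction.

\subsection{The image of $G_n$}

We need the following standard form of the splitting of oriented bordism at $2$.

\begin{lem} \label{lem:wall}
There are polynomials $W$ in the Stiefel--Whitney classes, $r'_s$ of them in degree $s$, such that the maps $[Y,u] \mapsto u_*(P \cap [Y])$ and $[Y,u] \mapsto u_*(W \cap [Y])$ give a natural isomorphism
\[
\Om_n(X) \otimes \Z_{(2)} \cong \bigoplus_P H_{n-\deg P}(X;\Z_{(2)}) \oplus \bigoplus_W H_{n-\deg W}(X;\Z_2) .
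\]
Here $P$ runs over all Pontryagin monomials.
\end{lem}

\begin{proof}
This is a transformation of homology theories, so it suffices to consider a point. The matrix of Pontryagin numbers of products of the $\C P^{2i}$ has odd determinant. Indeed, in the basis of monomial symmetric functions it is triangular, and its diagonal entries are products of the numbers $2i+1$ \cite[\S 16]{ms}. So the Pontryagin numbers map $\Om_s \otimes \Z_{(2)}$ onto $\Z_{(2)}^{r_s}$, and the kernel is the torsion. The torsion is detected by Stiefel--Whitney numbers \cite{wall}, and we choose the $W$ dual to a basis of it.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:image} and \ref{thm:index}]
An element lies in $\Image g_*$ if and only if it does so after localization at each prime. By Theorem \ref{thm:odd} the conditions at the odd primes together amount to (C1), and the odd part of the cokernel has order $\prod_{p>2}o_p$.

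At $2$, Lemma \ref{lem:wall} splits $g_*$ into copies of the maps studied in Theorems \ref{thm:mod2} and \ref{thm:two}. The component of $[a_j]$ that belongs to $P$ is
\[
a_{j*} \bigl( P(TV_j \oplus a_j^*\mu^j_*\gamma) \cap [V_j] \bigr) ,
\]
and similarly for $W$. Condition (C2) is \eqref{eq:two} for the components belonging to the $P$. Condition (C3) is \eqref{eq:sw} for the classes formed in this way from all Stiefel--Whitney monomials. Both are necessary, by naturality of these classes. They are sufficient, because the reduction of each $P$ is a Stiefel--Whitney monomial.

Finally, in homological degree $i$ there are $r_{n-i}$ integral copies and $r'_{n-i}$ mod $2$ copies. Multiplying the orders of their cokernels gives the $2$-part of the formula in Theorem \ref{thm:index}. The last statement of that theorem holds because $\kappa_p(j,d)=1$ for $j>2d$, and $\epsilon$ only affects degrees $i \geq 4$.
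\end{proof}

\subsection{Torsion} \label{sec:torsion}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Localize at $p$. The homology of $T_j$ is free and concentrated in even degrees. So $\tOm_*(T_j)$ is a free $\Om_*$-module. It has one generator in each degree $2i$ in the oriented case, and in each degree $4i$ in the unoriented case ($i \geq 1$).

Let $k \leq p+1$. Then all the spaces $BS_{k-j}$ are $p$-locally acyclic, so the third term of \eqref{eq:les} is torsion-free. A Sylow $p$-subgroup of $S_k$ is trivial or $C_p$, and $\tOm_*(BC_p)$ is generated by lens spaces. So $\lambda$ maps onto $\tOm_*(BS_k)$. Hence $\tOm_*(B^1(k))$ embeds in the third term, and there is no torsion.

For any $k$, the group $K_2$ is a $2$-group, so the zero-section $B\Gamma \to T_2$ is a $p$-local homology equivalence. Therefore the composition
\[
B\Gamma \times BS_{k-2} \to B^1(k) \to T_2 \wedge BS_{k-2}
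\]
is split surjective in bordism. So $\Cob^1(*,k)$ has the direct summand
\[
\tOm_*(T_2 \wedge BS_{k-2}) \cong \tOm_*(T_2) \otimes_{\Om_*} \tOm_*(BS_{k-2}) ,
\]
which is a sum of shifted copies of $\tOm_*(BS_{k-2})$. This is a torsion group. It is nonzero if $p \leq k-2$, because then $BS_{k-2}$ is not $p$-locally acyclic.
\end{proof}

\begin{defin}
Let $\nu(n,k)$ be the number of cyclic summands in the $2$-primary torsion subgroup of $\Cob^1(n,k)$. Let
\[
\mathsf R = \prod \bigl( 1-t^{i_1+2i_2+\cdots+2^{s-1}i_s}u^{2^s} \bigr)^{-1} ,
\]
where the product is over $s \geq 0$ and $1 \leq i_1 \leq \cdots \leq i_s$. In the oriented and the unoriented case, respectively, let
\[
\begin{aligned}
\Pi &= \prod_{d \geq 1}(1-t^{2d-1}u^2)(1-t^{2d+1}u^4), & \Theta &= \frac{t^2}{1-t^2} ; \\
\Pi &= \prod_{i \geq 1}(1-t^iu^2) \prod_{a \geq 0,\, b \geq 1}(1-t^{2a+3b}u^4), & \Theta &= \frac{t^2}{(1-t)(1-t^2)} .
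\end{aligned}
\]
\end{defin}

The ranks of the groups $\Cob^1(n,k)$ are given in \cite[Theorem 1.2]{nagy}, so the next theorem determines every $\nu(n,k)$.

\begin{thm} \label{thm:count}
The number $\rk\Cob^1(n,k)+\nu(n,k)+\nu(n-1,k)$ is the coefficient of $t^nu^k$ in
\[
\Bigl( \sum_s (r_s+r'_s+r'_{s-1})t^s \Bigr) \cdot \mathsf R \cdot \Bigl( (1+t)\Pi - t + \frac{u^2\Theta}{1-u} \Bigr) .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:wall} and the universal coefficient theorem, it suffices to show that the last two factors give the mod $2$ Betti numbers of the spaces $B^1(k)$. We use \eqref{eq:les}, recording degree by $t$ and weight by $u$. The ring $R$ has series $\mathsf R$. By Theorem \ref{thm:mod2}(a), $\Coker\partial$ has series $\mathsf R\Pi$ and $\Image\partial$ has series $\mathsf R(1-\Pi)$. The domain of $\partial$ has series $\mathsf R\Theta u^2/(1-u)$, and the series of $\Ker\partial$ is obtained from it by subtracting $t\mathsf R(1-\Pi)$. Adding the series of the kernel and the cokernel gives the result.
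\end{proof}

\end{document}
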